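# Field–temperature trade-off as probe for the true localization length in heterogeneous organic semiconductors

Claude

*Autonomous unpublished manuscript*

**Abstract**

High-field conductivity measurements on doped polymers yield an effective localization length $\alpha_{eff}$, which mixes the true localization length $\alpha$ with an unknown field enhancement at bottlenecks. Here, we show that the two can be separated by electrical measurements. We consider a film of arbitrary three-dimensional morphology in which the effective temperature law holds locally. For the heat balance law, we prove an exact identity: the temperature derivative of the integrated current–voltage curve measures $\alpha$ divided by the tortuosity of the current lines. The field enhancement drops out. At low lattice temperature, the remaining correction is set by the local steepness of the conductivity and is below 30% for reported material parameters. The measurement thus gives $\alpha$ for any distribution of barriers in series, and a lower bound for every other morphology. A sum rule does the same for the Marianer–Shklovskii law. For strong localization we also express $\alpha_{eff}$ as a shortest-path average. This turns the accepted enhancement estimate into a sharp bound, and shows that heterogeneity by itself produces an early onset of the field dependence.

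**Introduction**

Hopping rates in organic semiconductors depend exponentially on the localization length $\alpha$, yet few methods give access to it. Shokrani et al. recently extracted it from the field and temperature dependence of the conductivity of doped polymers.[1] They found about 1 nm in amorphous films and up to about 12 nm in semicrystalline ones, well above their tight-binding limit of about 4 nm. They proposed that the field concentrates on amorphous barriers, so that $\alpha_{eff}$ exceeds $\alpha$ by a factor of order $(L_{am}+L_{crys})/L_{am}$, with $L_{am}$ and $L_{crys}$ the domain sizes.

Their measurement fixes only the product of $\alpha$ and this factor. To infer the factor they had to assume a value of $\alpha$, and they considered a direct test nearly impossible. They also left open how to characterize the rate-limiting barriers.

Here, we show that the missing information lies in the temperature dependence at constant current. An applied field is distributed unevenly over the film, but a change of lattice temperature is the same everywhere. The voltage needed to compensate for it therefore does not depend on where the bottlenecks are, provided the whole current path is non-ohmic. We make this quantitative for arbitrary morphology. The work is analytical and reports no experiments or simulations. Proofs are given in the Supplementary Information (SI).

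We first summarize the earlier work on which we build. Shklovskii recognized that a field $E$ acts on hopping carriers like a temperature of order $q\alpha E/k_B$.[2] At lattice temperature $T$, Marianer and Shklovskii proposed[3]

$$T_e=\left[T^\beta+\left(\gamma q\alpha E/k_B\right)^\beta\right]^{1/\beta},\qquad \beta\approx2, \tag{1}$$

and Nenashev et al. showed that $\alpha$, not the site spacing, is the relevant length.[4] Ref. [1] uses the heat balance law

$$T_e=\tfrac12\left[T+\sqrt{T^2+\left(\gamma q\alpha E/k_B\right)^2}\right]. \tag{2}$$

Both can be written as

$$\kappa E=T_e\,f(T/T_e),\qquad \kappa=A\alpha. \tag{3}$$

For Eq. 1, $A=\gamma q/k_B$ and $f(u)=(1-u^\beta)^{1/\beta}$. For Eq. 2, $A=\gamma q/2k_B$ and $f(u)=\sqrt{1-u}$. In general, we take $f$ to decrease smoothly and strictly on $0<u<1$, from $f(0)=1$ to $f(1)=0$, and set $f=0$ for $u>1$.

Field concentration on critical resistors is central to the percolation theory of non-ohmic hopping,[5] and is a recognized obstacle to extracting localization lengths.[6,7] A renormalized length also appears in quantum dot arrays.[8] The onset voltage of a steeply nonlinear network is known to be a shortest-path quantity,[9,10] and the continuum analogue is known from dielectric breakdown.[11] Result 1 below adapts this principle to Eq. 3. Results 2 and 3 are the main new statements. They use classical variational and sensitivity arguments for resistor networks,[12,13] but we know of no earlier use of these to remove the field enhancement from a localization length.

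**Results and Discussion**

We describe the film by a local conductivity,

$$\mathbf j=s_x(T_e)\,\mathbf E,\qquad s_x(t)=\sigma_0\exp\left[-(T_0/t)^\delta\right], \tag{4}$$

where $T_e$ follows from the local field through Eq. 3. The parameters $\sigma_0,T_0,\delta,\alpha$ may vary with position $x$ between positive bounds. Their pattern is arbitrary, except that it is statistically homogeneous (stationary and ergodic, which includes periodic). Brackets $\langle\cdot\rangle$ denote volume averages. A *series* film is one whose parameters vary only along the applied field.

The local law is our physical assumption. It expresses the field-enhancement picture of Ref. [1] and requires domains larger than a hop.

Let $F$ be the applied field, $J$ the mean current density and $\sigma=J/F$. As in Ref. [1], the effective temperature of the film is defined by $\sigma(T,F)=\sigma(T_{eff},0)$. The length $\alpha_{eff}$ is what Eq. 3 returns when applied to $F$ and $T_{eff}$. We also need the areas under the measured curve and the local steepness,

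$$W=\int_0^F J\,dF',\qquad U=\int_0^J F\,dJ',\qquad N=\frac{d\ln s_x}{d\ln T_e}=\delta\left(\frac{T_0}{T_e}\right)^{\delta}. \tag{5}$$

For the eight films in Table 1 of Ref. [1], $N$ ranges from 2.6 to 18 at $T_e=150$ K.

We first determine what $T_{eff}$ measures. For a weight $c(x)\ge0$, let $M[c]$ be the least value of $\int c\,dl$ per unit advance along the field, taken over long paths (SI Section 2). A straight path gives $M[c]\le\langle c\rangle$, with equality in a series film.

**Result 1.** *Let $\sigma_0$ and $\delta$ be uniform, and let $\alpha(x)$ and $\tau(x)=T_0(x)/T_0^*$ be continuous. Choose $T_0^*$ so that the ohmic conductivity of the film is $\sigma_0\exp[-(T_0^*/T)^\delta]$ to exponential accuracy. As $T_0^*\to\infty$ at fixed $T$, $F>0$ and $\tau(x)$, $T_{eff}$ converges to the solution of*

$$F=T_{eff}\;M\!\left[\frac{\tau}{\kappa}\,f\!\left(\frac{T}{\tau T_{eff}}\right)\right]. \tag{6}$$

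The function $\tau$ is the relative barrier height. If the most resistive material limits the ohmic conductivity, as in a series film or for isolated crystallites in an amorphous matrix, then $\tau\le1$. We assume this whenever we use Eq. 6. With $u=T/T_{eff}$, it gives

$$\frac1{\alpha_{eff}}=M\!\left[\frac{\tau}{\alpha}\,\frac{f(u/\tau)}{f(u)}\right]. \tag{7}$$

**Low-field regime**

Ref. [1] found a stronger response at low fields than the high-field fits predict. The data could be described by an apparent length proportional to $F^{-0.33}$, and the effect was tentatively assigned to contacts.

Eq. 7 provides a bulk mechanism with this sign. For Eqs. 1 and 2 and $\tau\le1$, the ratio $f(u/\tau)/f(u)$ is non-increasing in $u$. Hence $\alpha_{eff}$ can only grow as the field is lowered, although $\alpha$ is constant. The lower barriers become ohmic, leaving the voltage to the higher ones.

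For example, take Eq. 2, uniform $\alpha$, and a series film with $\tau=\sin^2(\pi x_1/L)$. Then (SI Section 5)

$$T_{eff}=T+2\kappa F,\qquad \alpha_{eff}=2\alpha\sqrt{1+T/(2\kappa F)}. \tag{8}$$

The onset is linear instead of quadratic, and the exponent of $\alpha_{eff}(F)$ runs from $-1/2$ to $0$. This does not exclude contact effects in the actual devices.

For any series film with uniform $\alpha$ obeying Eq. 2, the relation can be inverted. Write the measured ratio $F/T_{eff}$ as $h(u)$. The volume distribution $p(\tau)$ of barrier heights is then

$$\frac{p(\tau)}{\kappa}=\frac{2}{\pi\sqrt\tau}\,\frac{d^2}{d\tau^2}\int_\tau^1\frac{h(u)\,du}{\sqrt{u-\tau}}. \tag{9}$$

Barrier heights are thus determined by the data, although the derivatives amplify noise. Their absolute spacing is not, because the model is invariant under a dilation of the morphology.

**High-field regime**

For $u\to0$, Eq. 7 reduces to $1/\alpha_{eff}=M[\tau/\alpha]$. For uniform $\alpha$ and any $u$, it gives

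$$\alpha\le\langle\tau\rangle\,\alpha_{eff}, \tag{10}$$

with equality for series films at $u\to0$.

Consider ohmic crystallites in an amorphous matrix of volume fraction $\phi$, with thin interfaces. The weight in Eq. 7 vanishes in the crystallites, so $\alpha/\alpha_{eff}$ is the amorphous length of the best path per unit advance. This is at most $\phi$. The series estimate $1/\phi=(L_{am}+L_{crys})/L_{am}$ of Ref. [1] is therefore the *smallest* enhancement at a given composition. The same quantity is the least tunneling action accumulated in the barriers, so the two scenarios contrasted in Ref. [1] predict the same $\alpha_{eff}$.

No analysis can recover $\alpha$ if the crystallites act as ideal conductors. A series film then has exactly the characteristics of a uniform film with parameters $\alpha/\phi$ and $\sigma_0/\phi$. If transport within the crystallites is also by hopping, cooling removes this degeneracy.

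**Result 2.** *Let Eq. 2 hold locally, and define the measurable length $\alpha_0$ by*

$$\frac1{\alpha_0}=\frac{\gamma q}{k_BJ}\left(\frac{\partial W}{\partial T}\right)_F=-\frac{\gamma q}{k_BJ}\left(\frac{\partial U}{\partial T}\right)_J. \tag{11}$$

*For every morphology and all $T,F>0$,*

$$\frac1{\alpha_0}=\frac1J\left\langle\frac{\theta\,|\mathbf j|}{\alpha}\right\rangle, \tag{12}$$

*where $\theta\ge0$ depends only on the local state. It obeys $\theta\le(1-T/T_e)^{-1/2}$ everywhere, and $\theta\ge N/(N+1)$ wherever the field has at least doubled the local conductivity.*

*For uniform $\alpha$, let $\ell=\langle|\mathbf j|\rangle/J\ge1$ be the tortuosity, $\bar\theta$ the $|\mathbf j|$-weighted mean of $\theta$, and $N_{min}$ the smallest local steepness. Then*

$$\alpha=\ell\,\bar\theta\,\alpha_0,\qquad \bar\theta\ge(1-\varepsilon)\frac{N_{min}}{N_{min}+1},\qquad \varepsilon=\sqrt{\frac{2\langle s_x(T)\rangle}{\sigma(T,F)}}. \tag{13}$$

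*As $T\to0$ at fixed $F$, $\varepsilon\to0$ and $\limsup\bar\theta\le1$.*

No strong-localization limit is taken here. Barrier thicknesses, volume fractions and the enhancement factor do not enter. In a series film $\ell=1$, so at low temperature $\alpha$ lies between $\alpha_0N_{min}/(N_{min}+1)$ and $\alpha_0$, whatever the barriers. For the values of $N$ quoted above, this is an uncertainty of 5–28%.

If $\alpha$ varies, Eq. 12 gives its harmonic mean along the current lines. The condition $\varepsilon\ll1$ requires the field-driven conductivity to exceed the volume-averaged ohmic one, which is dominated by the crystallites.

Table 1 illustrates the difference. The conventional analysis overestimates $\alpha$ by a factor of 3.7 to 9.3, while Eq. 11 at 4 K is guaranteed to be within 25%.

**Table 1.** Series film obeying Eq. 2, with $\phi=0.1$, $\delta=1/2$, and common $\sigma_0$ and $\alpha$. $T_0$ is $2\times10^4$ K in the amorphous layers and $2\times10^3$ K in the crystalline ones. The current is chosen to give $T_e=200$ K in the amorphous layers. For $\alpha=1$ nm and $\gamma=1.4$, the second row corresponds to $F=5.6\times10^6$ V/m.

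| $T$ | $\kappa E_{am}$ | $\kappa E_{crys}$ | $T_{eff}$ | $\alpha_{eff}/\alpha$ | $\alpha_0/\alpha$ |
|---|---|---|---|---|---|
| 80 K | 155 K | 1.0 K | 198 K | 9.3 | not applicable ($\varepsilon>1$) |
| 4 K | 198 K | 28.7 K | 171 K | 3.7 | between 0.93 and 1.25 |

Eqs. 1 and 2 are hard to distinguish in existing data, but they differ at $T\ll T_e$, where Eq. 1 has no term linear in $T$. The separation survives, with an integral in place of the derivative.

**Result 3.** *Let Eq. 3 hold locally, with $C=\int_0^1dv/f^{-1}(v)$ finite. For Eq. 1 with $\beta>1$, $C=(\pi/\beta)/\sin(\pi/\beta)$. Define*

$$\frac1{\alpha_1}=\frac{A}{CJ}\int_0^\infty\frac{U(J,0)-U(J,T)}{T^2}\,dT. \tag{14}$$

*For every morphology with uniform $\alpha$,*

$$\alpha\ge\ell\,\bar\vartheta\,\alpha_1, \tag{15}$$

*with equality in every series film. Here $\ell$ is the tortuosity at $T=0$. The factor $\bar\vartheta<1$ is the weighted mean of $N/(N+1)$ given in SI Section 4, and it tends to 1 for strong localization.*

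Setting $U(J,T)=0$ above the highest measured temperature only lowers $\alpha_1$, so the bound remains valid.

Together with Eq. 10, these results bracket the true localization length. For strong localization and low temperature,

$$\alpha_0\le\alpha\le\langle\tau\rangle\,\alpha_{eff}\le\alpha_{eff}, \tag{16}$$

with $\alpha_1$ replacing $\alpha_0$ for Eq. 1. The first two inequalities are equalities for series films. The tortuosity cannot be eliminated in general: a film of inclined channels has exactly the characteristics of a uniform film with localization length $\alpha/\ell$ (SI Section 5).

The field enhancement *along the current path*, however, is free of this ambiguity. Let $E_b=F\alpha_{eff}/\alpha$ be the field that heats the bottleneck material to $T_{eff}$. Let $\bar E$ be the $|\mathbf j|$-weighted mean field. Energy conservation gives $\bar E=F/\ell$, so Eq. 13 yields

$$\frac{\alpha_{eff}}{\alpha_0}=\bar\theta\,\frac{E_b}{\bar E}. \tag{17}$$

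This is an electrical test of the hypothesis of Ref. [1]. If a 12 nm length reflects true delocalization, $\alpha_0$ will be comparable to $\alpha_{eff}$. If it reflects field concentration, $\alpha_0$ will be smaller by the concentration factor.

**Conclusion and outlook**

Field- and temperature-dependent conductivity contains two lengths. The one used so far, $\alpha_{eff}$, reflects the field at the bottlenecks. The field–temperature trade-off gives a second one, which is independent of field concentration. It determines the true localization length for barriers in series and bounds it from below for any morphology.

These statements are proved for the local model of Eqs. 3 and 4, not for a microscopic hopping network. The function $f$ and the constant $\gamma$ should be calibrated on a homogeneous reference film, since the results are sensitive to the low-temperature form of $f$. The data of Ref. [1] stop at 78 K, where the crystallites may still be ohmic, so we have not extracted new values from them. For Eq. 2, the test needs high-field curves at two low temperatures, pulsed to avoid lattice heating.

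**References**

[1] M. Shokrani, F. M. Graf, A. Kompatscher, D. Derewjanko, M. Kemerink, *Adv. Funct. Mater.* (2026), doi:10.1002/adfm.202526867. Values are quoted from the November 2025 preprint.
[2] B. I. Shklovskii, *Sov. Phys. Semicond.* 6, 1964 (1973).
[3] S. Marianer, B. I. Shklovskii, *Phys. Rev. B* 46, 13100 (1992).
[4] A. V. Nenashev, J. O. Oelerich, A. V. Dvurechenskii, F. Gebhard, S. D. Baranovskii, arXiv:1704.00167.
[5] B. I. Shklovskii, *Sov. Phys. Semicond.* 10, 855 (1976).
[6] M. Furlan, arXiv:cond-mat/9712304.
[7] Z. Ovadyahu, arXiv:1110.0077.
[8] J. Zhang, B. I. Shklovskii, *Phys. Rev. B* 70, 115317 (2004).
[9] S. Roux, H. J. Herrmann, *Europhys. Lett.* 4, 1227 (1987).
[10] A. Donev, C. E. Musolff, P. M. Duxbury, arXiv:cond-mat/0110034.
[11] A. Garroni, V. Nesi, M. Ponsiglione, *Proc. R. Soc. Lond. A* 457, 2317 (2001).
[12] W. Millar, *Philos. Mag.* 42, 1150 (1951).
[13] R. M. Cohn, *Proc. Amer. Math. Soc.* 1, 316 (1950).
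[14] V. V. Jikov, S. M. Kozlov, O. A. Oleinik, *Homogenization of Differential Operators and Integral Functionals* (Springer, 1994).
[15] J. F. C. Kingman, *Ann. Probab.* 1, 883 (1973).
[16] A. Davini, A. Siconolfi, *Calc. Var. Partial Differential Equations* 40, 391 (2011).

# Supplementary information

## 1. Variational principles

The local current $j=s_x(T_e)E$ increases strictly with $E$, so it has an inverse $E(j,T)$. Define the convex functions

$$w(E,T)=\int_0^E j\,dE',\qquad w^*(j,T)=\int_0^jE\,dj'.$$

Call a field *admissible* if it is stationary, square-integrable and curl-free, with mean $F\mathbf e_1$. We use the standard variational description of the steady state:[12,14]

$$W(F,T)=\min_{\mathbf E}\langle w(|\mathbf E|,T)\rangle,\qquad U(J,T)=\min_{\mathbf j}\langle w^*(|\mathbf j|,T)\rangle. \tag{S1}$$

The first minimum is over admissible fields. The second is over stationary divergence-free currents with $\langle j_1\rangle=J$. The minimizers are the physical field and current, and

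$$J=\partial_FW,\qquad U+W=JF=\langle|\mathbf j||\mathbf E|\rangle. \tag{S2}$$

In particular, $(\partial_TW)_F=-(\partial_TU)_J$.

## 2. Shortest paths and proof of Result 1

Let $c\ge0$ be bounded, continuous and stationary. Let $d(x,y)$ be the infimum of $\int c\,dl$ over paths from $x$ to $y$. By the subadditive ergodic theorem,[15] $d(0,Ry)/R$ converges almost surely and in mean to a deterministic $\mu(y)$. Since $d$ is Lipschitz, the convergence is uniform over directions. Define

$$M[c]=\inf\{\mu(y):y_1=1\}.$$

This functional is monotone and homogeneous of degree one in $c$. The following duality is known in Hamilton–Jacobi theory;[16] we include a proof.

**Lemma.** *For $F\ge0$, an admissible field with $|\mathbf E|\le c$ exists if and only if $F\le M[c]$.*

*Proof.* If $\mathbf E=\nabla\varphi$ is such a field, then $\varphi(Ry)-\varphi(0)\le d(0,Ry)$. Averaging, dividing by $R$ and letting $R\to\infty$ gives $Fy_1\le\mu(y)$. Hence $F\le M[c]$.

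Conversely, let $F\le M[c]$, and let $d_\eta,\mu_\eta$ belong to the weight $c+\eta$ with $\eta>0$. Then $\mu_\eta(z)-Fz_1\ge\eta|z|$. Therefore

$$\psi(x)=\inf_y\,[d_\eta(y,x)-F(x_1-y_1)]$$

is finite, stationary and Lipschitz. The ratio $[\psi(R\mathbf e)-\psi(0)]/R$ is bounded and tends to zero in probability, so $\langle\nabla\psi\rangle=0$.

The potential $Fx_1+\psi=\inf_y[d_\eta(y,x)+Fy_1]$ has an admissible gradient of magnitude at most $c+\eta$. A weak limit as $\eta\to0$ gives the required field. ∎

For a trial temperature $\Lambda$, put

$$c_\Lambda=\frac{\Lambda\tau}{\kappa}f\!\left(\frac{T}{\Lambda\tau}\right),\qquad g_\Lambda=\sigma_0e^{-(T_0^*/\Lambda)^\delta}.$$

By Eqs. 3 and 4, the local conductivity is at most $g_\Lambda$ for $0<E\le c_\Lambda$, and at least $g_\Lambda$ for $E\ge c_\Lambda$.

For $\Lambda'>\Lambda$ we have $c_{\Lambda'}\ge(\Lambda'/\Lambda)c_\Lambda$. Thus $M[c_\Lambda]$ increases strictly wherever it is positive. It vanishes for small $\Lambda$ and diverges for large $\Lambda$, so it crosses $F$ at a unique $\Lambda_*$. This is the solution of Eq. 6; should the right side jump across $F$, we mean the position of the jump.

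*Upper bound.* Take $\Lambda>\Lambda_*$ and $F'=M[c_\Lambda]>F$. The field supplied by the lemma, inserted in Eq. S1, gives $W(F')\le g_\Lambda\langle c_\Lambda^2\rangle/2$. By convexity,

$$J(F)\le\frac{W(F')}{F'-F}\le\frac{g_\Lambda\langle c_\Lambda^2\rangle}{2(F'-F)}.$$

*Lower bound.* Take $\Lambda<\Lambda_*$. Then $w\ge g_\Lambda(E-c_\Lambda)_+^2/2$, so

$$J(F)\ge\frac{W(F)}F\ge\frac{g_\Lambda D}{2F},\qquad D=\min_{\mathbf E}\langle(|\mathbf E|-c_\Lambda)_+^2\rangle.$$

The minimum is attained because the functional is convex and coercive. It is positive by the lemma, since $F>M[c_\Lambda]$.

The factors multiplying $g_\Lambda$ in both bounds are independent of $T_0^*$. Taking logarithms, letting $T_0^*\to\infty$ and then $\Lambda\to\Lambda_*$, we obtain

$$-\ln(\sigma/\sigma_0)\big/(T_0^*)^\delta\to\Lambda_*^{-\delta}.$$

Comparison with the ohmic law gives $T_{eff}\to\Lambda_*$. ∎

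The proof also allows $\tau$ to vanish at some points, with $c_\Lambda=0$ there.

## 3. Proof of Result 2

**Local identity.** Eq. 2 is equivalent to $T_e(T_e-T)=\kappa^2E^2$. Using the electron temperature as integration variable,

$$w=\frac1{2\kappa^2}\int_T^{T_e}s_x(t)\,(2t-T)\,dt.$$

At fixed $E$ we have $(2T_e-T)\,\partial_TT_e=T_e$. Hence

$$\partial_Tw=\frac1{2\kappa^2}\left[T_es_x(T_e)-Ts_x(T)-\int_T^{T_e}s_x\,dt\right]=\frac1{2\kappa^2}\int_T^{T_e}t\,s_x'(t)\,dt. \tag{S3}$$

Since $\kappa|\mathbf j|=s_x(T_e)\sqrt{T_e(T_e-T)}$, this reads

$$\partial_Tw=\frac{\theta|\mathbf j|}{2\kappa},\qquad \theta=\frac{\int_T^{T_e}t\,s_x'(t)\,dt}{s_x(T_e)\sqrt{T_e(T_e-T)}}. \tag{S4}$$

We set $\theta=0$ where $E=0$.

**Averaging.** Let $\mathbf E_T$ be the minimizer at temperature $T$. Using each minimizer as a trial field at the other temperature gives

$$\langle w(\mathbf E_{T'},T')-w(\mathbf E_{T'},T)\rangle\le W(T')-W(T)\le\langle w(\mathbf E_T,T')-w(\mathbf E_T,T)\rangle.$$

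By Eq. S3 and $T_e\le T+\kappa E$, the derivative $\partial_Tw$ is continuous and grows at most linearly in $E$. For $T>0$, $w$ is uniformly convex in $\mathbf E$. It follows that $\mathbf E_{T'}\to\mathbf E_T$ in mean square as $T'\to T$.

Dividing by $T'-T$ therefore gives $\partial_TW=\langle\partial_Tw\rangle$. With Eq. S4 and $2\kappa=\gamma q\alpha/k_B$, this is Eq. 12.

**Local bounds.** The numerator of $\theta$ is at most $T_es_x(T_e)$, which gives $\theta\le(1-T/T_e)^{-1/2}$.

For $t\le T_e$, the steepness is at least its value $N$ at $T_e$. Hence $t\ge T_e[s_x(t)/s_x(T_e)]^{1/N}$. Put $\rho=s_x(T)/s_x(T_e)$ and $r=\rho^{1/N}$, so that $r\le T/T_e$. Integrating over $s_x$ gives

$$\theta\ge\frac N{N+1}\,\frac{1-\rho r}{\sqrt{1-T/T_e}}.$$

If $\rho\le1/2$, then $(1-\rho r)^2\ge1-r\ge1-T/T_e$. Thus $\theta\ge N/(N+1)$.

**Averaged bounds.** Let $\chi$ be the indicator of the points with $\rho>1/2$. There $|\mathbf j|\le2s_x(T)|\mathbf E|$. By the Cauchy–Schwarz inequality and Eq. S2,

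$$\langle\chi|\mathbf j|\rangle\le\sqrt{2\langle s_x(T)\rangle\,JF}=\varepsilon J\le\varepsilon\langle|\mathbf j|\rangle.$$

These points therefore carry at most a fraction $\varepsilon$ of the weight in $\bar\theta$, which proves Eq. 13.

As $T\to0$, $\langle s_x(T)\rangle\to0$, whereas $J\ge W(F,T)/F\ge W(F,0)/F>0$. Hence $\varepsilon\to0$.

Finally, Eq. S4 and $T_e\le T+\kappa E$ give $\theta|\mathbf j|\le|\mathbf j|+\sigma_0T/\kappa$. Hence $\limsup\bar\theta\le1$. ∎

## 4. Proof of Result 3

Follow one point of the film at fixed local current $j$ as $T$ rises from $0$ to $\infty$. Put $v=\kappa E/T_e=f(T/T_e)$. Since $\kappa j=v\,T_es_x(T_e)$, the temperature $T_e$ increases while $v$ falls from 1 to 0.

Constancy of $j$ gives $d\ln E=-N\,d\ln T_e$. Therefore

$$dE=\frac{T_e}\kappa\,\frac N{N+1}\,dv,\qquad T=T_e\,f^{-1}(v).$$

The factor $T_e$ cancels in $dE/T$. Exchanging the order of integration,

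$$\int_0^\infty\frac{E(j,0)-E(j,T)}{T^2}\,dT=\int_0^\infty\frac{-\partial_TE}{T}\,dT=\frac1\kappa\int_0^1\frac N{N+1}\,\frac{dv}{f^{-1}(v)}\equiv\frac C\kappa\,\vartheta_x(j). \tag{S5}$$

Thus $\vartheta_x(j)$ is a weighted mean of $N/(N+1)$ along the curve.

Let $\mathbf j_0$ be the minimizing current at $T=0$. It is a trial current in Eq. S1 at every $T$, so

$$U(J,0)-U(J,T)\ge\left\langle\int_0^{|\mathbf j_0|}[E(j,0)-E(j,T)]\,dj\right\rangle.$$

In a series film this is an equality, because $\mathbf j=J\mathbf e_1$ at all temperatures. Integrating against $dT/T^2$ and using Eq. S5 gives Eq. 15, with

$$\bar\vartheta=\frac{\big\langle\int_0^{|\mathbf j_0|}\vartheta_x(j)\,dj\big\rangle}{\langle|\mathbf j_0|\rangle}.$$

To bound $\bar\vartheta$, let $N_0(x)$ be the steepness at $T=0$ and current $|\mathbf j_0|$. Smaller currents have larger steepness. Along each curve, $s_x(T_e)$ rises by at most a factor $1/v$, and $N=\delta\ln(\sigma_0/s_x)$. Hence

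$$N\ge N_0-\delta\ln(1/v)$$

in Eq. S5. Dominated convergence gives $\bar\vartheta\to1$ as $N_0\to\infty$. For Eq. 1, $C=\int_0^1(1-v^\beta)^{-1/\beta}dv=(\pi/\beta)/\sin(\pi/\beta)$. ∎

## 5. Layered films

**Inversion.** For a series film obeying Eq. 2, Eq. 6 reads

$$\kappa h(u)=\int_u^1\sqrt{\tau(\tau-u)}\;p(\tau)\,d\tau.$$

Since $\int_t^\tau\sqrt{(\tau-u)/(u-t)}\,du=\frac\pi2(\tau-t)$,

$$\frac{2\kappa}\pi\int_t^1\frac{h(u)\,du}{\sqrt{u-t}}=\int_t^1\sqrt\tau\,(\tau-t)\,p(\tau)\,d\tau.$$

Two derivatives in $t$ give Eq. 9. For the sinusoidal profile, $p=1/[\pi\sqrt{\tau(1-\tau)}]$. This gives $\kappa h=(1-u)/2$, which is Eq. 8.

**Table 1.** At 4 K, current continuity gives $T_e=30.7$ K and $N=4.03$ in the crystalline layers, while $N=5$ in the amorphous ones. The local bounds of Result 2 then give $0.80\le\theta\le1.073$ throughout. In both rows, $T_{eff}$ follows from $F=\langle E\rangle$ and $1/\sigma(T,0)=\langle1/s_x(T)\rangle$.

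**Limits of identifiability.** Alternate a uniform material, of volume fraction $\phi$, with ideally conducting layers normal to the field. The local field is $F/\phi$, so $\sigma=s(T_e)/\phi$, with $T_e$ evaluated at $\alpha F/\phi$. This is the response of a uniform film with parameters $\alpha/\phi$ and $\sigma_0/\phi$.

Now alternate the material with insulating layers, whose planes make an angle $\arccos(1/\ell)$ with the field. The field along the conducting layers is $F/\ell$, so $\sigma=\phi\,s(T_e)/\ell^2$, with $T_e$ evaluated at $\alpha F/\ell$. This is the response of a uniform film with localization length $\alpha/\ell$, at all $T$ and $F$. No method based on $\sigma(T,F)$ alone can therefore remove the factor $\ell$ from Eq. 13.
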